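\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restateA}{Theorem \ref{unitthm}}
\newtheorem*{restateB}{Theorem \ref{conthm}}

\newcommand{\oc}{{!}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dc}{\mathsf{d}^\circ}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CON}{\mathsf{CON}}

\title{Convenient Antiderivatives From A Single Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

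\maketitle

\begin{abstract}
Having antiderivatives, for a differential category, means that a certain natural endomorphism $\KK$ of the modality $\oc$ is invertible. Lemay proved that a differential linear category has antiderivatives exactly when the Second Fundamental Theorem of Calculus can be satisfied at the monoidal unit $R$, and deduced that convenient vector spaces have antiderivatives. In this paper, we give simpler proofs of both theorems. The maps $R \to \oc R$ form a commutative monoid acting on every $\oc A$, and we show from the axioms that $\KK$ is the action of one of its elements. Given a single definite integral, a three-line calculation inverts this element. For convenient vector spaces, that integral is the integral of the Dirac curve over $[0,1]$.
\end{abstract}

\section{Introduction}

On the unit interval, the Second Fundamental Theorem of Calculus for a smooth function $f$ of one variable reads:
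\begin{equation}\label{classical}
\int_0^1 f^\prime(t)~\dd t + f(0) = f(1)
\end{equation}
The version for a smooth function $f$ on a vector space follows by applying this to $t \mapsto f(tx)$:
\[ \int_0^1 \mathsf{D}[f](tx, x)~\dd t + f(0) = f(x) \]
The only ingredients are one linear functional, namely $\int_0^1$, and the ability to rescale the argument of a function. We will see that the same two ingredients account for antiderivatives in models of differential linear logic.

Blute, Cockett, and Seely's differential categories \cite{BCS06} describe differentiation by means of a comonad $\oc$ and a natural transformation $\dd_A: \oc A \otimes A \to \oc A$. Ehrhard \cite{Ehr} observed that one can integrate in such a category when an operator $\JJ$ built from $\dd$ is invertible. Cockett and Lemay \cite{CL} replaced $\JJ$ by an operator $\KK$, which on functions is $f \mapsto \mathsf{D}[f](x,x) + f(0)$, and whose invertibility also yields the Second Fundamental Theorem. Blute, Ehrhard, and Tasson \cite{BET} showed that the convenient vector spaces of Fr\"olicher and Kriegl \cite{FK,KM} form a differential category $\CON$, and asked about its integral structure. Lemay \cite{Lem} proved that $\KK$ is invertible in $\CON$, by way of a general criterion involving only the monoidal unit $R$.

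Lemay's argument, the only proof of these results that we know of, has three stages. It inverts $\JJ_R$, then $\KK_R$, and then every $\KK_A$, checking both composites each time, and it uses a uniqueness statement for the integral between the first two stages. It also imports Propositions 2.2, 4.1, 4.4, and 4.5 of \cite{CL}. The last of these rests on the monoidal rule, which is derived in \cite{BCLS} through the theory of bialgebra modalities.

Our proof replaces the three stages with one equation in a commutative monoid. The maps $R \to \oc R$ act on every $\oc A$ by rescaling, and $\KK$ is the action of one such map $\kk$. It is therefore enough to find a $b$ with $b \ast \kk$ equal to the unit: the other composite and the passage to arbitrary objects are then automatic. We prove the general criterion entirely from the axioms, so neither the monoidal rule nor any result of \cite{CL,Lem} is assumed. The argument also shows that the single instance (\ref{classical}) of the Fundamental Theorem is a sufficient hypothesis.

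Several ingredients are not new. The inverse we arrive at is the one in \cite[Corollary 4.9]{Lem}, which builds on \cite{CL}, and rescaling operators already appear in both papers. Lemma \ref{euler} is a special case of the monoidal rule \cite{Fio,BCLS}, and the idea of obtaining that rule from the chain rule comes from \cite{BCLS}. Our contribution is the reduction to one equation between points, and a direct proof of the special case that uses neither bialgebras nor biproducts.

\subparagraph*{Main Results:} The general criterion is as follows. The equivalence of (i) and (ii) is \cite[Theorem 4.8]{Lem}, and (iii) is the abstract form of (\ref{classical}).

\begin{restateA} For a differential linear category, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item It has antiderivatives;
\item Some map $\mathsf{s}_R: \oc R \to \oc R$ satisfies $\mathsf{s}_R \dd_R + \oc(0) = 1_{\oc R}$;
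\item Some map $a: R \to \oc R$ satisfies $a \dd_R + \mm_R \oc(0) = \mm_R$.
\end{enumerate}
\end{restateA}

Checking (iii) for convenient vector spaces takes one line, and gives \cite[Theorem 7.7]{Lem}:

\begin{restateB} The differential linear category $\CON$ has antiderivatives.
\end{restateB}

\subparagraph*{Outline:} Section \ref{backsec} lists the axioms and their immediate consequences. Section \ref{mainsec} proves Theorem \ref{unitthm}. Section \ref{consec} proves Theorem \ref{conthm} and ends with a direct derivation of $\KK^{-1}$ in $\CON$.

\subparagraph*{Conventions:} Composites are written from left to right, so $fg$ means $f$ followed by $g$. Symmetric monoidal categories have unit $R$ and symmetry $\sigma$, and by coherence we treat them as strict. Thus $A \otimes R = A = R \otimes A$, and $\sigma_{A,R}$ is an identity.

\section{Differential Linear Categories and Antiderivatives}\label{backsec}

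In this section, we fix the definitions, writing out those axioms that we will use. Further background can be found in \cite{BCLS,CL}. A symmetric monoidal category is \textbf{additive} if its hom-sets are commutative monoids, and composition and $\otimes$ preserve sums and zeros in each argument. Negatives and products need not exist.

\begin{definition} A \textbf{monoidal coalgebra modality} \cite[Definition 2]{BCLS} consists of a comonad $(\oc, \rho, \varepsilon)$, natural transformations $\Delta_A: \oc A \to \oc A \otimes \oc A$, $\ee_A: \oc A \to R$, and $\mm_{A,B}: \oc A \otimes \oc B \to \oc(A \otimes B)$, and a map $\mm_R: R \to \oc R$, subject to the following:
\begin{enumerate}[{\bf [m.1]}]
\item Each $(\oc A, \Delta_A, \ee_A)$ is a cocommutative comonoid and each $\rho_A$ is a comonoid morphism. In particular, $\rho_A \Delta_{\oc A} = \Delta_A(\rho_A \otimes \rho_A)$.
\item $(\oc, \mm, \mm_R)$ is a symmetric monoidal functor. In particular:
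\begin{gather*}
(\mm_{R,R} \otimes 1_{\oc A})\mm_{R,A} = (1_{\oc R} \otimes \mm_{R,A})\mm_{R,A} \\
(\mm_R \otimes 1_{\oc A})\mm_{R,A} = 1_{\oc A} \qquad\qquad \sigma_{\oc R, \oc R}\mm_{R,R} = \mm_{R,R}
\end{gather*}
\item $\rho$, $\varepsilon$, $\Delta$, and $\ee$ are monoidal transformations. In particular:
\[ \mm_{A,B}\varepsilon_{A \otimes B} = \varepsilon_A \otimes \varepsilon_B \qquad \mm_R \Delta_R = \mm_R \otimes \mm_R \qquad \mm_R \varepsilon_R = 1_R = \mm_R \ee_R \]
\item $\rho_A \oc(\Delta_A) = \Delta_A(\rho_A \otimes \rho_A)\mm_{\oc A, \oc A}$ and $\rho_A \oc(\ee_A) = \ee_A \mm_R$.
\end{enumerate}
\end{definition}

\begin{definition} A \textbf{differential linear category} \cite{BCS06,Lem} is an additive symmetric monoidal category with a monoidal coalgebra modality and a natural transformation $\dd_A: \oc A \otimes A \to \oc A$ which satisfies:
\begin{enumerate}
\item[{\bf [d.2]}] \textbf{Leibniz Rule}: $\dd_A \Delta_A = (\Delta_A \otimes 1_A)\big((1_{\oc A} \otimes \sigma_{\oc A, A})(\dd_A \otimes 1_{\oc A}) + 1_{\oc A} \otimes \dd_A\big)$
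\item[{\bf [d.3]}] \textbf{Linear Rule}: $\dd_A \varepsilon_A = \ee_A \otimes 1_A$
\item[{\bf [d.4]}] \textbf{Chain Rule}: $\dd_A \rho_A = (\Delta_A \otimes 1_A)(\rho_A \otimes \dd_A)\dd_{\oc A}$
\end{enumerate}
as well as the constant rule {\bf [d.1]} and the interchange rule {\bf [d.5]}, which we will not need.
\end{definition}

\begin{definition} Put $\dc_A := \Delta_A(1_{\oc A} \otimes \varepsilon_A)$ and $\KK_A := \dc_A \dd_A + \oc(0)$. The category \textbf{has antiderivatives} \cite[Definition 6.1]{CL} if $\KK_A: \oc A \to \oc A$ is invertible for every $A$.
\end{definition}

The following identities are standard \cite{CL} and follow at once from the axioms.

\begin{lemma}\label{basic} In a differential linear category:
\begin{enumerate}[{\em (i)}]
\item $\dd_A \oc(0) = 0$ and $\oc(0)\dc_A = 0$, and hence $\KK_A \oc(0) = \oc(0) = \oc(0)\KK_A$;
\item $\mm_R \dc_R = \mm_R$;
\item $\dd_R \dc_R = \dc_R \dd_R + 1_{\oc R}$.
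\end{enumerate}
\end{lemma}
\begin{proof} For (i), naturality turns the first two composites into $(\oc(0) \otimes 0)\dd_A$ and $\dc_A(\oc(0) \otimes 0)$, which vanish. Part (ii) follows from {\bf [m.3]}. For (iii), rules {\bf [d.2]} and {\bf [d.3]} give $\dd_R \dc_R = \Delta_R(\dd_R \otimes \varepsilon_R) + \Delta_R(1_{\oc R} \otimes \ee_R) = \dc_R \dd_R + 1_{\oc R}$.
\end{proof}

\section{Antiderivatives from the Monoidal Unit}\label{mainsec}

In this section, we prove Theorem \ref{unitthm}. We first describe the monoid of points and its action (Lemma \ref{monoid}), then recognize $\KK$ as the action of a point (Lemma \ref{euler}), and finally invert that point. Throughout, we work in a differential linear category.

\begin{definition} A \textbf{point} is a map $p: R \to \oc R$. Its \textbf{action} on $\oc A$, and its \textbf{product} with a point $q$, are:
\[ \widehat{p}_A := (p \otimes 1_{\oc A})\mm_{R,A}: \oc A \to \oc A \qquad\qquad p \ast q := (p \otimes q)\mm_{R,R} \]
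We name the following three points:
\[ \zz := \mm_R \oc(0) \qquad\qquad \uu := \mm_R \dd_R \qquad\qquad \kk := \uu + \zz \]
\end{definition}

One should picture a point as a distribution on the line, which acts on a function $f$ by pairing with $t \mapsto f(tx)$. Then $\mm_R$ is evaluation at $1$, $\zz$ is evaluation at $0$, and $\uu$ is the derivative at $1$.

\begin{lemma}\label{monoid} Points form a commutative monoid under $\ast$ with unit $\mm_R$, and $p \ast q = p\,\widehat{q}_R$. On each $\oc A$ we have:
\[ \widehat{p \ast q} = \widehat{p}\,\widehat{q} = \widehat{q}\,\widehat{p} \qquad\quad \widehat{p+q} = \widehat{p} + \widehat{q} \qquad\quad \widehat{\mm_R} = 1_{\oc A} \qquad\quad \widehat{\zz} = \oc(0) \]
\end{lemma}
\begin{proof} The equations in {\bf [m.2]} say that $\oc R$ is a commutative monoid and that $\oc A$ is a module over it. This gives every claim except additivity, which is inherited from $\otimes$, and the formula for $\widehat{\zz}$. For the latter, naturality of $\mm$ shows that $\mm_R \oc(r)$ acts as $\oc(r \otimes 1_A)$ for any $r: R \to R$.
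\end{proof}

The next lemma is Euler's identity $\mathsf{D}[f](x,x) = \frac{\dd}{\dd t}\big\vert_{t=1} f(tx)$. A reader who grants the monoidal rule \cite[Theorem 4]{BCLS}, in the form $(\dd_R \otimes 1_{\oc A})\mm_{R,A} = (1_{\oc R} \otimes \dc_A)(\mm_{R,A} \otimes 1_A)\dd_A$, obtains it by precomposing with $\mm_R \otimes 1_{\oc A}$. We prove it from the axioms instead. In terms of Dirac distributions, the idea is that $(\ee_A, \varepsilon_A)$ takes the value $(1+t, x)$ on the line $\delta(x) + t\,\delta(0)$ in $\oc A$, so we may differentiate along that line.

\begin{lemma}\label{euler} For every object $A$, $\dc_A \dd_A = \widehat{\uu}_A$. Consequently, $\KK_A = \widehat{\kk}_A$.
\end{lemma}
\begin{proof} Let $\nu := \mm_R \oc(0): R \to \oc A$, so that $\nu \ee_A = 1_R$ and $\nu \varepsilon_A = 0$ by naturality and {\bf [m.3]}. We will compute in two ways the composite of:
\[ v := (\rho_A \otimes \nu)\dd_{\oc A}: \oc A \to \oc\oc A \qquad\qquad h := \Delta_{\oc A}\big(\oc(\ee_A) \otimes \oc(\varepsilon_A)\big)\mm_{R,A}: \oc\oc A \to \oc A \]

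We begin with the Leibniz rule. The left column below consists of axioms. The right column follows from it, by {\bf [d.2]} in the first row and by naturality of $\dd$ in the other two:
\begin{align*}
\rho_A \Delta_{\oc A} &= \Delta_A(\rho_A \otimes \rho_A) & v \Delta_{\oc A} &= \Delta_A(v \otimes \rho_A + \rho_A \otimes v) \\
\rho_A \oc(\ee_A) &= \ee_A \mm_R & v \oc(\ee_A) &= (\ee_A \mm_R \otimes \nu \ee_A)\dd_R = \ee_A \uu \\
\rho_A \oc(\varepsilon_A) &= 1_{\oc A} & v \oc(\varepsilon_A) &= (1_{\oc A} \otimes \nu \varepsilon_A)\dd_A = 0
\end{align*}
Substituting into the definition of $h$ and using the counit law gives:
\begin{equation}\label{first}
\rho_A h = (\mm_R \otimes 1_{\oc A})\mm_{R,A} = 1_{\oc A} \qquad\qquad vh = (\uu \otimes 1_{\oc A})\mm_{R,A} = \widehat{\uu}_A
\end{equation}

We now use the chain rule. Let $f := \Delta_{\oc A}(\varepsilon_{\oc A}\ee_A \otimes \varepsilon_{\oc A}\varepsilon_A): \oc\oc A \to A$. By {\bf [m.4]} and naturality of $\mm$:
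\[ \rho_{\oc A}\oc(f) = \Delta_{\oc A}\big(\rho_{\oc A}\oc(\varepsilon_{\oc A}\ee_A) \otimes \rho_{\oc A}\oc(\varepsilon_{\oc A}\varepsilon_A)\big)\mm_{R,A} = h \]
Hence $f = h\varepsilon_A$. Since $\uu\varepsilon_R = \mm_R \ee_R = 1_R$ by {\bf [d.3]}, it follows from (\ref{first}) and {\bf [m.3]} that $vf = \widehat{\uu}_A \varepsilon_A = \uu\varepsilon_R \otimes \varepsilon_A = \varepsilon_A$. Therefore:
\begin{align*}
vh &=~ (\rho_A \otimes \nu)\dd_{\oc A}\rho_{\oc A}\oc(f) \\
&=~ \Delta_A(\rho_A \rho_{\oc A} \otimes v)\dd_{\oc\oc A}\oc(f) \tag*{({\bf [d.4]} and {\bf [m.1]})} \\
&=~ \Delta_A(\rho_A h \otimes vf)\dd_A \tag{Nat.\ of $\dd$} \\
&=~ \dc_A \dd_A \tag{$\rho_A h = 1$ and $vf = \varepsilon_A$}
\end{align*}
Comparing with (\ref{first}) proves the first claim. The second follows by adding $\oc(0) = \widehat{\zz}_A$.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{unitthm} For a differential linear category, the following are equivalent:
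\begin{enumerate}[{\em (i)}]
\item It has antiderivatives;
\item Some map $\mathsf{s}_R: \oc R \to \oc R$ satisfies $\mathsf{s}_R \dd_R + \oc(0) = 1_{\oc R}$;
\item Some map $a: R \to \oc R$ satisfies $a \dd_R + \mm_R \oc(0) = \mm_R$.
\end{enumerate}
\end{theorem}
\begin{proof} Given (i), take $\mathsf{s}_R := \KK_R^{-1}\dc_R$. Then $\mathsf{s}_R \dd_R + \oc(0) = \KK_R^{-1}(\dc_R \dd_R + \oc(0)) = 1_{\oc R}$ by Lemma \ref{basic}(i). Given (ii), take $a := \mm_R \mathsf{s}_R$.

Now assume (iii), that is, $a\dd_R + \zz = \mm_R$. By Lemmas \ref{basic}(iii) and \ref{euler}, postcomposing a point with $\dd_R \dc_R$ multiplies it by the fixed point $\uu + \mm_R$. Put $b := (a \ast a)\dd_R + \zz$. Then:
\begin{align*}
a\,\dd_R \dc_R &=~ (a\dd_R + \zz)\dc_R = \mm_R \dc_R = \mm_R \tag{Lem.\ \ref{basic}.i, ii} \\
(a \ast a)\dd_R \dc_R &=~ a \ast (a\,\dd_R \dc_R) = a \tag{Assoc.\ of $\ast$} \\
b\,\KK_R &=~ (a \ast a)\dd_R \dc_R \dd_R + \zz = a\dd_R + \zz = \mm_R \tag{Lem.\ \ref{basic}.i}
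\end{align*}
The last line says that $b \ast \kk = \mm_R$. By Lemma \ref{monoid}, $\widehat{b}_A$ is thus a two-sided inverse of $\widehat{\kk}_A = \KK_A$ for every $A$.
\end{proof}

\section{Convenient Vector Spaces}\label{consec}

In this section, we apply the criterion to convenient vector spaces. We first recall the differential structure, which is due to Blute, Ehrhard, and Tasson.

\begin{definition} A \textbf{convenient vector space} \cite[Theorem 2.14]{KM} is a Hausdorff locally convex real vector space $E$ in which every smooth curve $c: \RR \to E$ is the derivative of a smooth curve. A map between such spaces is \textbf{smooth} if it sends smooth curves to smooth curves. The category $\CON$ has these spaces as objects and bounded linear maps as morphisms.
\end{definition}

As in \cite[Section 3]{BET}, we give each space its bornological topology. This yields an equivalent category in which all morphisms are continuous. For a smooth curve $c = C^\prime$, put $\int_0^1 c(t)~\dd t := C(1) - C(0)$. This does not depend on $C$, since a curve with zero derivative is constant by the Hahn--Banach theorem. Morphisms of $\CON$ commute with derivatives of curves, and hence with $\int_0^1$.

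By \cite[Theorem 6.3, Lemma 6.4, Theorem 6.6]{BET}, $\CON$ is a differential category with unit $\RR$ whose modality has the Seely isomorphisms. Such a modality is monoidal \cite[Theorem 3.1.6]{BCS15}, so $\CON$ is a differential linear category. Each $\oc E$ comes with a smooth Dirac map $\delta: E \to \oc E$, and every smooth map $E \to F$ factors through $\delta$ by a unique morphism $\oc E \to F$. The structure maps are determined by:
\begin{gather*}
\oc(f)(\delta(x)) = \delta(f(x)) \qquad \rho_E(\delta(x)) = \delta(\delta(x)) \qquad \varepsilon_E(\delta(x)) = x \qquad \ee_E(\delta(x)) = 1 \\
\Delta_E(\delta(x)) = \delta(x) \otimes \delta(x) \qquad\qquad \dd_E(\delta(x) \otimes y) = \frac{\dd}{\dd t}\Big\vert_{t=0}\delta(x + ty)
\end{gather*}
We identify points with vectors of $\oc\RR$. Evaluating $\rho_\RR \oc(\ee_\RR) = \ee_\RR \mm_\RR$ at $\delta(0)$ gives $\mm_\RR = \delta(1)$, and so $\zz = \delta(0)$. Moreover, $\delta: \RR \to \oc\RR$ is a smooth curve with $\dd_\RR(\delta(t)) = \delta^\prime(t)$.

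\begin{theorem}\label{conthm} The differential linear category $\CON$ has antiderivatives.
\end{theorem}
\begin{proof} The point $a := \int_0^1 \delta(t)~\dd t$ satisfies $\dd_\RR(a) = \int_0^1 \delta^\prime(t)~\dd t = \delta(1) - \delta(0)$, which is condition (iii) of Theorem \ref{unitthm}.
\end{proof}

We close with a formula for the inverse. An integral formula for $\KK^{-1}$ on smooth functions of finitely many variables was given by Cruttwell, Lemay, and Lucyshyn-Wright \cite[Proposition 6.1]{CLL}. The only result of Section \ref{mainsec} used below is Lemma \ref{monoid}, so this also serves as a direct proof of Theorem \ref{conthm} for a reader interested only in $\CON$.

\begin{proposition} For every convenient vector space $E$, the map $\KK_E$ is invertible and:
\[ \KK_E^{-1}(\delta(x)) = \delta(0) + \int_0^1 \frac{\delta(tx) - \delta(0)}{t}~\dd t \]
where the integrand is extended smoothly to $t = 0$.
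\end{proposition}
\begin{proof} Naturality of $\mm$ gives $\mm_{\RR,E}(\delta(t) \otimes \delta(x)) = \delta(tx)$. Differentiating at $t = 1$ shows that $\widehat{\uu}_E$ sends $\delta(x)$ to $\dd_E(\delta(x) \otimes x)$, as does $\dc_E \dd_E$. These two morphisms are therefore equal, and $\KK_E = \widehat{\kk}_E$.

Define a curve in $\oc\RR$ by $q(t) := (\delta(t) - \delta(0))/t$ and $q(0) := \delta^\prime(0)$. For a continuous linear functional $\ell$ and $g(t) := \ell(\delta(t))$, the function $\ell(q(t)) = \int_0^1 g^\prime(st)~\dd s$ is smooth. In a convenient vector space this implies that $q$ is smooth \cite[Theorem 2.14]{KM}. Since $\KK_\RR(\delta(t)) = t\,\delta^\prime(t) + \delta(0)$, we have $\KK_\RR(q(t)) = \delta^\prime(t)$ for $t \neq 0$, and for $t = 0$ by continuity. So the point $b := \delta(0) + \int_0^1 q(t)~\dd t$ satisfies:
\[ b \ast \kk = \KK_\RR(b) = \delta(0) + \int_0^1 \delta^\prime(t)~\dd t = \delta(1) = \mm_\RR \]
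By Lemma \ref{monoid}, $\widehat{b}_E$ is inverse to $\KK_E$. Applying $\mm_{\RR,E}(- \otimes \delta(x))$ to $b$ gives the formula.
\end{proof}

\end{document}
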